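\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Cloaking via anomalous localized resonance for doubly complementary
media: a short proof by reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Helmholtz equation in a doubly complementary medium, H.-M.~Nguyen
proved that the field of any source outside the core-shell structure converges
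away from the shell as the loss goes to $0$, whether or not resonance occurs.
His proof controls the blow up of the field by a stability estimate, the
removal of a localized singularity, and a three spheres inequality. We give a
proof in which the blow up is never estimated. By reciprocity, the source and
the observer can be exchanged, and a source at the position of the observer
excites no resonance. What remains is a change of variables and one compactness
argument. The proof works in every dimension $d\ge2$ and gives convergence in
the $H^1$ norm, uniformly with respect to the source.
\end{abstract}

\section{Introduction}

A shell of negative index material can hide a nearby source. As the loss in the
shell goes to $0$, the field blows up in one region and stays bounded in
another. A source normalized to dissipate unit power then becomes invisible
from afar. This anomalous localized resonance was found by Nicorovici,
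McPhedran, and Milton \cite{NMM}, and its cloaking effect by Milton and
Nicorovici \cite{MN}, for a circular shell in the two dimensional quasistatic
regime. Non-radial structures were treated by Ammari et al.\ \cite{ACKLM} with
spectral methods and by Kohn et al.\ \cite{KLSW} with variational ones.

Building on his work on reflecting complementary media \cite{Ng-Comp}, Nguyen
identified a general class of structures for which the blow up of the power
implies cloaking: the doubly complementary media. He studied them in the
quasistatic regime \cite{Ng-Static}, at finite frequency \cite{Ng}, and for the
Maxwell equations \cite{Ng-Maxwell}. The purpose of this note is to give a
simpler proof of the main theorem of \cite{Ng}.

\medskip
We use the setting of \cite{Ng}. Let $d\ge2$ and $k>0$. Let $A$ be a real,
symmetric, uniformly elliptic, piecewise $C^1$ matrix-valued function on
$\mR^d$, and let $\Sigma$ be a bounded real function, with $(A,\Sigma)=(I,1)$
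outside a bounded set. Given smooth bounded connected open sets
$\Omega_1\subset\subset\Omega_2$ and $\delta\ge0$, put
\[
S=\Omega_2\setminus\overline\Omega_1,\qquad
s_\delta=\begin{cases}-1-i\delta&\text{in }S,\\ 1&\text{elsewhere.}\end{cases}
\]
For $\delta>0$, the field of a compactly supported source $f\in L^2(\mR^d)$ is
the outgoing solution $u_\delta\in H^1_{\loc}(\mR^d)$ of
\begin{equation}\label{eq-u}
\dive(s_\delta A\nabla u_\delta)+k^2s_0\Sigma u_\delta=f\quad\text{in }\mR^d.
\end{equation}
Outgoing means that $\partial_ru_\delta-iku_\delta=o(r^{(1-d)/2})$ as
$r=|x|\to\infty$. We write $B_R=\{|x|<R\}$ and, for a change of variables
$\Phi$,
\[
\Phi_*A=\frac{D\Phi\,A\,D\Phi^{\top}}{|\det D\Phi|}\circ\Phi^{-1},\qquad
\Phi_*\Sigma=\frac{\Sigma}{|\det D\Phi|}\circ\Phi^{-1}.
\]
The following definition combines \cite[Definitions 1.1 and 1.2]{Ng}.

\begin{definition}\label{def}
The medium $(s_0A,s_0\Sigma)$ is \emph{doubly complementary} if there are a
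smooth bounded open set $\Omega_3\supset\supset\Omega_2$, a point
$x_1\in\Omega_1$, and diffeomorphisms
$F:\Omega_2\setminus\{x_1\}\to\mR^d\setminus\overline\Omega_2$ and
$G:\mR^d\setminus\overline\Omega_3\to\Omega_3\setminus\{x_1\}$ with these
properties:
\begin{enumerate}
\item[1)] $F$ and $G$ extend as diffeomorphisms across $\partial\Omega_2$ and
$\partial\Omega_3$ respectively, and fix these boundaries pointwise;
\item[2)] $T:=G\circ F$, completed by $T(x_1)=x_1$, is a diffeomorphism from
$\Omega_1$ onto $\Omega_3$;
\item[3)] $F$ maps $S$ onto $D:=\Omega_3\setminus\overline\Omega_2$, and
\begin{equation}\label{DC}
(F_*A,F_*\Sigma)=(T_*A,T_*\Sigma)=(A,\Sigma)\quad\text{in }D.
\end{equation}
\end{enumerate}
\end{definition}

In particular, $F:\overline S\to\overline D$ and
$T:\overline\Omega_1\to\overline\Omega_3$ are bi-Lipschitz,
$F(\partial\Omega_1)=\partial\Omega_3$, and
\begin{equation}\label{match}
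F=\mathrm{id}\ \text{ on }\partial\Omega_2,\qquad
T=F\ \text{ on }\partial\Omega_1.
\end{equation}
Note that $T_*=G_*F_*$. The limit of $u_\delta$ is described by the medium
\begin{equation}\label{def-hat}
(\hat A,\hat\Sigma)=\begin{cases}
(A,\Sigma)&\text{in }\mR^d\setminus\Omega_3,\\
(T_*A,T_*\Sigma)&\text{in }\Omega_3,\end{cases}
\end{equation}
and by the outgoing solution $\hat u\in H^1_{\loc}(\mR^d)$ of
\begin{equation}\label{eq-hat}
\dive(\hat A\nabla\hat u)+k^2\hat\Sigma\hat u=f\quad\text{in }\mR^d.
\end{equation}

We prove \cite[Theorem 1.1]{Ng} in the following form.\footnote{Numbering and
comments refer to the arXiv version of November 2015. In some formulas there,
the sets $\Omega_j$ are written $B_{r_j}$.}

\begin{theorem}\label{thm}
Let $d\ge2$ and $k>0$, and let $(s_0A,s_0\Sigma)$ be doubly complementary. For
every $f\in L^2(\mR^d)$ with compact support disjoint from $\Omega_2$, the
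outgoing solutions $u_\delta$ $(\delta>0)$ and $\hat u$ exist and are unique,
and
\[
u_\delta\to\hat u\quad\text{strongly, hence weakly, in }
H^1_{\loc}(\mR^d\setminus\Omega_3)\text{ as }\delta\to0.
\]
More precisely, if $R$ is large enough and $\supp f\subset B_R\setminus\Omega_2$,
then
\begin{equation}\label{main}
\|u_\delta-\hat u\|_{H^1(B_R\setminus\overline\Omega_3)}
\le\eps_R(\delta)\,\|f\|_{L^2},
\end{equation}
where $\eps_R(\delta)$ does not depend on $f$ and tends to $0$ as $\delta\to0$.
\end{theorem}

Cloaking follows as in \cite{Ng}. If the power
$E_\delta=\delta\int_S|\nabla u_\delta|^2$ tends to infinity along a sequence
$\delta\to0$, then the normalized field $E_\delta^{-1/2}u_\delta$ tends to $0$
outside $\Omega_3$ along that sequence.

\medskip
The difficulty in Theorem~\ref{thm} is that $u_\delta$ may blow up in
$\Omega_3$. The proof in \cite{Ng} measures this blow up. A stability lemma
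first gives $u_\delta=O(1/\delta)$. The localized singularity is then removed
from $u_\delta$, which shows that $u_\delta$ is bounded outside $\Omega_3$. A
propagation of smallness theorem from \cite{ARRV}, based on three spheres
inequalities, improves the first bound to $o(1/\delta)$ in $L^2$. The stability
lemma upgrades this to $H^1$, and a second use of the desingularized field
gives the limit. That argument also ends with strong convergence, although weak
convergence is stated. The later paper \cite{Ng-Maxwell} relies on the same
tools, and we know of no other proof in this generality.

Our observation is that \emph{the resonant problem is the transpose of a
non-resonant one}. Let $\ell$ be a linear measurement made outside $\Omega_3$,
and let $w_\delta$ be the field obtained by using $-\ell$ as a source. Equation
\eqref{eq-u} is complex symmetric, so
\[
\ell(u_\delta)=-\int f\,w_\delta .
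\]
For a source outside $\Omega_3$, the equation with $\delta=0$ has an explicit
solution $w$, and $w_\delta\to w$ by compactness. One can therefore pass to the
limit on the right-hand side, wherever $f$ is located. No bound on $u_\delta$
and no quantitative form of unique continuation are needed.

The ingredients of this reduction are not new. Reciprocity is classical, and
its use here resembles the Aubin--Nitsche duality argument. The formula for $w$
and the convergence $w_\delta\to w$ for a fixed source are due to Nguyen
\cite[Theorems 1, 2 and Corollary 2]{Ng-Comp}; see also
\cite[Proposition 4.1]{Ng} and, for the related picture of a folded geometry,
\cite{MNMCJ}. Our compactness argument is of the same kind as the one in
\cite[Lemma 2.1]{Ng}. The operator $Q$ below, which we apply only to test
functions, is given by the formula that removes the singularity of $u_\delta$
in \cite{Ng}, where it is credited to a remark of E.~Sandier. We prove
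everything that we need from these works.

\medskip
Section~\ref{sect-proof} contains the proof of Theorem~\ref{thm}. The appendix
records why the usual unique continuation principle, which is also used in
\cite{Ng}, passes through the interfaces.

\section{Proof of Theorem~\ref{thm}}\label{sect-proof}

Fix a ball $B=B_R$ containing $\overline\Omega_3$ and the supports of $A-I$ and
$\Sigma-1$. Norms are taken on $B$ unless otherwise indicated, and $C$ denotes
constants that depend only on $k$, $R$, and the medium. All forms and pairings
are \emph{bilinear}, with no complex conjugation. We use two classical facts.

\begin{itemize}
\item[(F1)] For $\phi\in H^{1/2}(\partial B)$, the equation $\Delta v+k^2v=0$
has a unique outgoing solution outside $B$ with trace $\phi$
\cite[Chapter 9]{McLean}. The map $\Lambda\phi=\partial_rv|_{\partial B}$ is
bounded from $H^{1/2}(\partial B)$ to $H^{-1/2}(\partial B)$, is symmetric, and
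satisfies\footnote{In a real basis of spherical harmonics, $\Lambda$ is
diagonal with entries $h'(R)/h(R)$, where $h(r)=r^{1-d/2}H^{(1)}_\nu(kr)$,
$\nu=n+d/2-1$, and $n$ is the degree. Their real parts are negative, since
$|H^{(1)}_\nu|$ is decreasing by Nicholson's formula \cite[\S13.73]{Watson}.
Their imaginary parts equal $2/(\pi R|H^{(1)}_\nu(kR)|^2)$ by the Wronskian
identity.}
\[
\Re\int_{\partial B}(\Lambda\phi)\bar\phi\le0<
\Im\int_{\partial B}(\Lambda\phi)\bar\phi\qquad\text{for }\phi\ne0.
\]
\item[(F2)] (Unique continuation.) For $\delta\ge0$, the only compactly
supported solution $v\in H^1(\mR^d)$ of
$\dive(s_\delta A\nabla v)+k^2s_0\Sigma v=0$ in $\mR^d$ is $v=0$. The sign of
$s_\delta$ plays no role here, because $s_\delta$ is a nonzero constant on each
side of an interface.
\end{itemize}

On $H^1(B)$, consider the symmetric forms
\begin{align*}
a_\delta(u,v)&=\int_B\big(s_\delta A\nabla u\cdot\nabla v-k^2s_0\Sigma uv\big)
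-\int_{\partial B}(\Lambda u)v,\\
\hat a(u,v)&=\int_B\big(\hat A\nabla u\cdot\nabla v-k^2\hat\Sigma uv\big)
-\int_{\partial B}(\Lambda u)v.
\end{align*}
Thus $a_\delta=a_0-i\delta b$, where $b(u,v)=\int_SA\nabla u\cdot\nabla v$. When
$\supp f\subset B$, the outgoing solutions of \eqref{eq-u} and \eqref{eq-hat}
are exactly the outgoing extensions of the solutions in $H^1(B)$ of
\begin{equation}\label{weak}
a_\delta(u_\delta,\varphi)=-\int_Bf\varphi\quad\text{and}\quad
\hat a(\hat u,\varphi)=-\int_Bf\varphi\qquad\text{for all }\varphi\in H^1(B).
\end{equation}
Call a form $a$ \emph{invertible} if $v\mapsto a(v,\cdot)$ is an isomorphism
from $H^1(B)$ onto its dual.

\medskip
The first lemma says that a lossless solution, when there is one, is the limit
of the lossy solutions. It does not use complementarity.

\begin{lemma}\label{lem-loss}
If $a_0(v,\cdot)=0$, then $v=0$. For $\delta>0$, the form $a_\delta$ is
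invertible. Moreover, if $w,w_\delta\in H^1(B)$ satisfy
$a_\delta(w_\delta,\cdot)=a_0(w,\cdot)$, then
\begin{equation}\label{loss}
\|w_\delta-w\|_{L^2}\le\eta(\delta)\|w\|_{H^1},
\end{equation}
where $\eta(\delta)$ does not depend on $w$ and tends to $0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
For $\delta\ge0$ and $v\in H^1(B)$,
\[
-\Im a_\delta(v,\bar v)=\delta\,b(v,\bar v)+\Im\int_{\partial B}(\Lambda v)\bar v.
\]
If $a_\delta(v,\cdot)=0$, this and (F1) give $v=0$ on $\partial B$. The outgoing
extension of $v$ then vanishes outside $B$, and $v=0$ by (F2).

For $\delta>0$ we have $\Re[(1+2i/\delta)s_\delta]=1$ everywhere. Hence, by
(F1),
\begin{equation}\label{garding}
\Re\big[(1+2i/\delta)\,a_\delta(v,\bar v)\big]\ge
\int_B\big(A\nabla v\cdot\nabla\bar v-k^2s_0\Sigma|v|^2\big)
\ge C^{-1}\|v\|_{H^1}^2-C\|v\|_{L^2}^2 .
\end{equation}
So the Fredholm alternative applies, and $a_\delta$ is invertible.

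The difference $e=w_\delta-w$ solves $a_\delta(e,\cdot)=i\delta\,b(w,\cdot)$.
Let $\eta(\delta)$ be the norm of the linear map $w\mapsto e$ from $H^1(B)$ to
$L^2(B)$. If $\eta(\delta)\not\to0$, there are $\delta_n\to0$ in $(0,1)$ and a
bounded sequence $(w_n)$ in $H^1(B)$ whose images satisfy $\|e_n\|_{L^2}=1$.
Taking $v=e_n$ in \eqref{garding} gives
\[
\|e_n\|_{H^1}^2\le C\big(|b(w_n,\bar e_n)|+1\big)
\le C\big(\|w_n\|_{H^1}\|e_n\|_{H^1}+1\big),
\]
so $(e_n)$ is bounded in $H^1(B)$. A subsequence converges weakly in $H^1(B)$
and strongly in $L^2(B)$ to some $v$ with $\|v\|_{L^2}=1$. But
$a_0(e_n,\cdot)=i\delta_nb(w_n+e_n,\cdot)\to0$. Hence $a_0(v,\cdot)=0$ and
$v=0$, a contradiction.
\end{proof}

The second lemma provides the lossless solution for a source outside
$\Omega_3$. Continuous linear functionals on $H^1(B\setminus\overline\Omega_3)$
act on $H^1(B)$ by restriction.

\begin{lemma}\label{lem-fold}
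The formula
\[
Pv=\begin{cases}v&\text{in }B\setminus\Omega_2,\\
v\circ F&\text{in }S,\\ v\circ T&\text{in }\Omega_1\end{cases}
\]
defines a bounded operator on $H^1(B)$. If $\ell$ is a continuous linear
functional on $H^1(B\setminus\overline\Omega_3)$ and $\hat a(v,\cdot)=\ell$,
then $a_0(Pv,\cdot)=\ell$. Moreover, $\hat a$ is invertible.
\end{lemma}

\begin{proof}
For a test function $\varphi\in H^1(B)$, put
\[
Q\varphi=\begin{cases}\varphi&\text{in }B\setminus\Omega_3,\\
\varphi-\varphi\circ F^{-1}+\varphi\circ T^{-1}&\text{in }D,\\
\varphi\circ T^{-1}&\text{in }\Omega_2.\end{cases}
\]
By \eqref{match}, $Pv$ has no jump across $\partial\Omega_1$ or
$\partial\Omega_2$, and $Q\varphi$ has no jump across $\partial\Omega_2$ or
$\partial\Omega_3$. As $F$ and $T$ are bi-Lipschitz, $P$ and $Q$ are bounded on
$H^1(B)$.

Write $q(v,\psi)=\hat A\nabla v\cdot\nabla\psi-k^2\hat\Sigma v\psi$. Change
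variables by $F$ in $S$ and by $T$ in $\Omega_1$. By \eqref{DC} and
\eqref{def-hat},
\begin{align*}
a_0(Pv,\varphi)&=\int_{B\setminus\Omega_2}q(v,\varphi)
-\int_Dq(v,\varphi\circ F^{-1})+\int_{\Omega_3}q(v,\varphi\circ T^{-1})
-\int_{\partial B}(\Lambda v)\varphi\\
&=\hat a(v,Q\varphi)=\ell(Q\varphi)=\ell(\varphi).
\end{align*}

In particular, $\hat a(v,\cdot)=0$ implies $Pv=0$ by Lemma~\ref{lem-loss}. Then
$v$ vanishes in $B\setminus\Omega_2$ and in $T(\Omega_1)=\Omega_3$, so $v=0$.
Since $\hat A$ is uniformly elliptic, (F1) and the Fredholm alternative show
that $\hat a$ is invertible.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm}]
The ball $B$ can be taken arbitrarily large, so let
$\supp f\subset B\setminus\Omega_2$. Existence and uniqueness of $u_\delta$ and
$\hat u$ follow from \eqref{weak}, since $a_\delta$ and $\hat a$ are
invertible.

Let $\ell$ be a linear functional of norm $1$ on
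$H^1(B\setminus\overline\Omega_3)$. Define $w_\delta,\hat w,w\in H^1(B)$ by
\[
a_\delta(w_\delta,\cdot)=\ell,\qquad\hat a(\hat w,\cdot)=\ell,\qquad w=P\hat w.
\]
By Lemma~\ref{lem-fold}, $a_0(w,\cdot)=\ell$ and $\|w\|_{H^1}\le C$. The forms
are symmetric and $w=\hat w$ outside $\Omega_2$, so \eqref{weak} gives
\begin{equation}\label{recip}
\ell(u_\delta-\hat u)=a_\delta(w_\delta,u_\delta)-\hat a(\hat w,\hat u)
=\int_Bf\,(\hat w-w_\delta)=\int_Bf\,(w-w_\delta).
\end{equation}
By \eqref{loss}, $|\ell(u_\delta-\hat u)|\le C\eta(\delta)\|f\|_{L^2}$. Taking
the supremum over $\ell$ yields \eqref{main} with $\eps_R=C\eta$.
\end{proof}

\begin{remark}
The condition $f=0$ in $\Omega_2$ was used only in the last equality of
\eqref{recip}. For any $f\in L^2(\mR^d)$ supported in $B$, a change of variables
gives $\int_Bf\,P\hat w=\int_B\hat f\,\hat w$, where
\[
\hat f=1_{\mR^d\setminus\Omega_2}\,f+1_D\,F_*f+1_{\Omega_3}\,T_*f
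\]
and $f$ is pushed forward like $\Sigma$. Hence Theorem~\ref{thm} also holds for
sources that meet the shell or the core, with $\hat f$ in place of $f$ in
\eqref{eq-hat}. The corresponding source for the Maxwell equations appears in
\cite[Theorem 2.1]{Ng-Maxwell}.
\end{remark}

\appendix
\section{Unique continuation across the interfaces}

The regularity of $A$ enters only through (F2), which is taken as known in
\cite{Ng}. For completeness, we derive it from the following classical theorem
\cite[Section 17.2]{Hormander}. \emph{Let $M$ be real, symmetric, uniformly
elliptic, and Lipschitz in a ball, and let $c$ be a bounded complex function.
An $H^1$ solution of $\dive(M\nabla v)+cv=0$ that vanishes on a nonempty open
subset of the ball vanishes in the whole ball.}

By piecewise $C^1$ we mean that $A$ is $C^1$ up to the boundary in each of
finitely many disjoint Lipschitz domains whose closures cover $\mR^d$. Call
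\emph{interfaces} the boundaries of these domains, together with
$\partial\Omega_1$ and $\partial\Omega_2$.

Let $v$ be as in (F2) and suppose that the compact set $Z=\supp v$ is not
empty. By the classical theorem, each point of $\partial Z$ lies on an
interface. Choose $x\in\partial Z$ lying on as few interfaces as possible, and
let $\Gamma$ be any interface through $x$. By minimality,
$\partial Z\subset\Gamma$ near $x$. So each of the two local sides of $\Gamma$
is either contained in $Z$ or disjoint from $Z$. Since $x\in\partial Z$ and
$\Gamma$ has measure zero, there is one side of each kind. Thus all interfaces
through $x$ coincide with $\partial Z$ near $x$.

On the side contained in $Z$, therefore, $s_\delta$ is a constant $\sigma\ne0$
and $A$ is Lipschitz. Extend $A$ from this side to a Lipschitz, symmetric,
elliptic $M$ in a small ball centered at $x$. Since $v=0$ on the other side,
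$s_\delta A\nabla v=\sigma M\nabla v$ in the ball, and so
$\dive(M\nabla v)+\sigma^{-1}k^2s_0\Sigma v=0$ there. The classical theorem
gives $v=0$ near $x$, which contradicts $x\in Z$.

\end{document}
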